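# A short proof of the classification of irrational right triangles with quasipolynomial Ehrhart function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cristofaro-Gardiner, Li and Stanley determined when a right triangle with legs on the axes and hypotenuse of irrational slope has a polynomial or quasipolynomial Ehrhart function. We give a short, self-contained proof. The hard direction reduces to one observation: if a step function is constant on a dense set, its jumps cancel. The only number theory used is the density of the multiples of an irrational number modulo 1.

## 1. Introduction

Fix $u,v>0$ with $u/v$ irrational. Let $T=T_{u,v}$ be the triangle with vertices $(0,0)$, $(1/u,0)$, $(0,1/v)$. For real $t$ put
$$
L(t)=\#\{(x,y)\in\mathbb Z_{\ge0}^2:\ ux+vy\le t\}.
$$
The restriction of $L$ to the positive integers is the Ehrhart function of $T$. We call $T$ *pseudo-integral* if this function is a polynomial. We call $T$ *pseudo-rational* if it is a quasipolynomial, that is, a polynomial on each residue class modulo some $N$. The least such $N$ is the *period*.

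Write $\{x\}=x-\lfloor x\rfloor$, and set
$$
\alpha=u+v,\qquad \beta=\frac1u+\frac1v=\frac{\alpha}{uv}.
$$

**Theorem 1.**

(i) *$T$ is pseudo-rational if and only if $\beta$ and $\alpha\beta$ are integers. In that case, writing $\alpha=p/d$ in lowest terms, the period divides $p$.*

(ii) *$T$ is pseudo-integral if and only if, in addition, $p=1$ or $(p,\alpha\beta)\in\{(2,8),(3,9)\}$.*

This is the main theorem of Cristofaro-Gardiner, Li and Stanley [1, Theorem 1.1], stated for all triangles instead of up to integer dilation. Section 5 recovers the formulation in [1] and corrects its use of the word "primitive".

### Previous work

The proof in [1] has three parts.

1. A direct count gives sufficiency and the polynomial cases (Steps 1 and 7).
2. A two-term asymptotic formula for $L$ shows that pseudo-rationality forces $\alpha,\beta\in\mathbb Q$. The formula goes back to Hardy and Littlewood [4]. In [1] it is deduced from Weyl's equidistribution theorem, by an argument credited to Poonen.
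3. The passage from rationality to integrality takes up most of the proof (Steps 3–6). It analyses a hypothetical recurrence with polynomial coefficients, using several perturbation arguments, a second application of the asymptotic formula, and the asymptotes of a rational function. The cases $\beta\notin\mathbb Z$ and $\alpha\beta\notin\mathbb Z$ are treated separately.

Le [5] gave a cut-and-paste proof of polynomiality when $\alpha=1$ and $\beta\in\mathbb Z$, but did not treat necessity. The classification is quoted in [3, Theorem 6.11] in connection with symplectic embeddings. I know of no proof of necessity other than that of Cristofaro-Gardiner, Li and Stanley. Their paper was published as [2]. I have not had access to the full journal text, so all numbering and comparisons refer to [1].

### What is new

The contribution is a simpler proof of necessity.

- Part 3 is replaced by reading off the jumps of one explicit step function. A single equation, (5) below, gives both integrality conditions, with no case distinction. The argument needs polynomiality only on the tail of one progression $1+N\mathbb Z$.
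- Part 2 is proved by a short averaging argument, so equidistribution is not needed.

I keep from [1] the decomposition (1), the use of asymptotics to obtain rationality, and the count in Section 4. The idea of differencing $L$ and using the density of $n/u$ modulo 1 also appears there. The longer argument of [1] has a by-product, a theorem on P-recursiveness, which we recover in a few lines in Section 6.

## 2. Preliminaries

We use the following standard fact.

**(D)** *If $\theta$ is irrational, then for every $k_0$ the numbers $k\theta$, with $k\ge k_0$ an integer, are dense modulo 1.*

Indeed, by the pigeonhole principle some positive multiple of $\theta$ lies within $\varepsilon$ of an integer. Its multiples then travel around $\mathbb R/\mathbb Z$ in nonzero steps shorter than $\varepsilon$.

Note that $\alpha/u=1+v/u$ and $\alpha/v=1+u/v$ are irrational. In particular, **if $\alpha$ is rational, then $u$ is irrational.**

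Remove the lattice points of $tT$ that lie on the axes, and translate the others by $(-1,-1)$. This gives
$$
L(t)-L(t-\alpha)=1+\lfloor t/u\rfloor+\lfloor t/v\rfloor\qquad(t\ge0). \tag{1}
$$

**Lemma 2.** *As $t\to\infty$, we have $L(t)=\dfrac{t^2+\alpha t}{2uv}+o(t)$.*

*Proof.* Removing just one axis gives, for $t\ge0$,
$$
L(t)-L(t-u)=1+\lfloor t/v\rfloor,\qquad L(t)-L(t-v)=1+\lfloor t/u\rfloor .
$$
Hence
$$
\lim_{t\to\infty}\frac{L(t)-L(t-s)}{t}=\frac{s}{uv} \tag{2}
$$
for $s=u$ and $s=v$. By telescoping, (2) holds for all $s\in u\mathbb Z+v\mathbb Z$, a set which is dense by (D). The quotient in (2) is nondecreasing in $s$. Squeezing $s$ between consecutive points of a fine finite mesh taken from this set shows that (2) holds uniformly for $s\in[0,\alpha]$.

For $0\le\xi,\eta<1$, the number of points of $\mathbb Z^2+(\xi,\eta)$ in $tT$ is $L(t-u\xi-v\eta)$. As usual, the average of this count over $(\xi,\eta)$ is the area $t^2/(2uv)$ of $tT$: cut $tT$ along the unit grid. Therefore
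$$
\frac1t\Bigl(L(t)-\frac{t^2}{2uv}\Bigr)
=\int_0^1\!\!\int_0^1\frac{L(t)-L(t-u\xi-v\eta)}{t}\,d\xi\,d\eta
\ \longrightarrow\ \int_0^1\!\!\int_0^1\frac{u\xi+v\eta}{uv}\,d\xi\,d\eta=\frac{\alpha}{2uv}.\qquad\blacksquare
$$

## 3. Necessity

The following proposition contains the "only if" direction of Theorem 1(i).

**Proposition 3.** *Suppose that, for some $N\ge1$, the function $L(n)$ agrees with a polynomial for all large integers $n\equiv1\pmod N$. Then $\beta$ and $\alpha\beta$ are integers.*

*Proof.* The polynomial takes integer values at infinitely many integers, so its coefficients are rational by interpolation. By Lemma 2, its quadratic and linear coefficients are $1/(2uv)$ and $\alpha/(2uv)$. Thus $\alpha$ and $\beta$ are rational, and $u$ is irrational. Replacing $N$ by a multiple, we may assume that $N\beta\in\mathbb Z$ and that $N=q\alpha$ for an integer $q\ge2$.

Put $s_j=1-j\alpha$ for $0\le j<q$, and define
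$$
F(x)=\sum_{j=0}^{q-1}\Bigl(\Bigl\lfloor \frac{s_j}{u}+x\Bigr\rfloor+\Bigl\lfloor \frac{s_j}{v}-x\Bigr\rfloor\Bigr).
$$
This is a step function with period 1, so it is bounded. Let $k$ be a positive integer, and sum (1) over $t=s_j+kN$ for $0\le j<q$. Since $kN/v=kN\beta-kN/u$ and $kN\beta$ is an integer, we obtain
$$
L(1+kN)-L(1+(k-1)N)=q+qkN\beta+F(kN/u). \tag{3}
$$
So for large $k$ the sequence $F(kN/u)$ is a polynomial in $k$. Being bounded, it is constant. By (D) and periodicity, $F$ is constant on a dense subset of $\mathbb R$. Its one-sided limits therefore agree at every $x$:
$$
0=F(x^+)-F(x^-)=\#\Bigl\{j:\frac{s_j}{u}+x\in\mathbb Z\Bigr\}-\#\Bigl\{j:\frac{s_j}{v}-x\in\mathbb Z\Bigr\}. \tag{4}
$$

Fix $i\in\{0,1\}$ and take $x=-s_i/u$. The first set in (4) contains $i$, so the second set contains some $j$. That is,
$$
\frac{s_i}{u}+\frac{s_j}{v}=\beta s_i+(i-j)\frac{\alpha}{v}\ \in\ \mathbb Z. \tag{5}
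$$
Here $\beta s_i$ is rational and $\alpha/v$ is irrational. Hence $j=i$ and $\beta s_i\in\mathbb Z$. For $i=0$ and $i=1$, this says that $\beta$ and $\beta-\alpha\beta$ are integers. $\blacksquare$

## 4. Sufficiency and the polynomial cases

Suppose that $\beta$ and $\alpha\beta$ are integers. Then $\alpha=p/d$ is rational, so $u$ is irrational. Given a positive integer $n$, write $n/\alpha=m+z$ with $m\in\mathbb Z$ and $0\le z<1$.

Consider the values $t=n-j\alpha$ for $0\le j\le m$. For each of them, $t/u+t/v=\beta t$ is an integer, and $t/u$ is irrational unless $t=0$. So the right side of (1) equals $\beta t$ if $t>0$, and equals $1$ if $t=0$. The value $t=0$ occurs exactly when $z=0$. Summing (1), and using that $L$ vanishes at negative arguments, gives
$$
L(n)=\alpha\beta\sum_{i=0}^m(i+z)+\mathbf 1_{z=0}
=\frac{\alpha\beta}{2}\Bigl((m+z)(m+z+1)+z(1-z)\Bigr)+\mathbf 1_{z=0}.
$$
Equivalently,
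$$
L(n)=\frac{n^2+\alpha n}{2uv}+c\bigl(\{nd/p\}\bigr),\qquad
c(z)=\begin{cases}1,&z=0,\\[2pt] \tfrac12\alpha\beta\,z(1-z),&0<z<1.\end{cases} \tag{6}
$$
This is a quasipolynomial whose period divides $p$. Together with Proposition 3, it proves (i).

For (ii), we may assume by (i) that (6) holds. Its last term is bounded, so $L(n)$ is a polynomial exactly when that term is constant. Since $\{nd/p\}$ runs through $0,1/p,\dots,(p-1)/p$, the condition is
$$
\alpha\beta\,z(1-z)=2\qquad\text{for } z=\frac1p,\dots,\frac{p-1}{p}.
$$
A quadratic equation has at most two roots, so this forces $p\le3$. The condition is empty for $p=1$. It reads $\alpha\beta=8$ for $p=2$, and $\alpha\beta=9$ for $p=3$. This completes the proof of Theorem 1. $\blacksquare$

## 5. The original formulation

Following [1], call $T$ *admissible* if $\alpha$ and $\beta$ are integers. Call a pseudo-rational $T$ *primitive* if $\frac1kT$ is not pseudo-rational for any integer $k>1$.

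**Corollary 4.**

(a) *An admissible triangle is pseudo-rational, with period dividing $\alpha$. It is pseudo-integral if and only if $\alpha=1$ or $(\alpha,\beta)\in\{(2,4),(3,3)\}$.*

(b) *Every pseudo-rational $T$ is a positive integer dilate of an admissible triangle. If $T$ is pseudo-integral, that triangle can be chosen pseudo-integral.*

(c) *A pseudo-rational $T$ is primitive if and only if $\beta=1$. In particular, every primitive pseudo-rational triangle is admissible.*

*Proof.* Part (a) is the case $d=1$ of Theorem 1. For the other parts, note that $\frac1kT=T_{ku,kv}$ has parameters $(k\alpha,\beta/k)$.

For (b), we have $d\mid\beta$, because $p\beta/d$ is an integer. So $\frac1dT$ is admissible, and it has the same values of $p$ and $\alpha\beta$ as $T$.

For (c), Theorem 1 shows that $\frac1kT$ is pseudo-rational exactly when $k\mid\beta$. If $\beta=1$, then $\alpha=\alpha\beta$ is an integer. $\blacksquare$

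Corollary 4 contains every assertion of [1, Theorem 1.1] except one, which is false as worded. Read literally, that theorem also says that every admissible triangle is primitive. But with $\tau=(1+\sqrt5)/2$, the admissible triangle $T_{\tau^2,\tau^{-2}}$, with parameters $(3,3)$, is three times the admissible triangle $T_{3\tau^2,3\tau^{-2}}$, with parameters $(9,1)$. The statement should be read as a classification up to integer dilation, as in (a) and (b). Part (c) gives the exact condition for primitivity.

## 6. A complement on P-recursiveness

This section is not needed for Theorem 1. A sequence $f(n)$ is *P-recursive* if $\sum_{i=0}^r P_i(n)f(n+i)=0$ for all $n\ge0$, where the $P_i$ are polynomials, not all zero. We use the standard fact that shifts and linear combinations of P-recursive sequences are P-recursive [6, §6.4].

**Corollary 5.** *If $\alpha$ is rational and the sequence $L(n)$ is P-recursive, then $T$ is pseudo-rational.*

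Every pseudo-rational $T$ is an integer dilate of the primitive triangle $\frac1\beta T$. So this corollary implies [1, Theorem 1.3], which assumes in addition that $\beta$ is rational.

*Proof.* Write $\alpha=p/d$. Applying (1) $d$ times gives $L(n+p)-L(n)=d\beta n+O(1)$. Hence the integer sequence
$$
f(n)=L(n+2p)-2L(n+p)+L(n)
$$
takes finitely many values. It is also P-recursive. Dividing its recurrence by the highest power of $n$ that occurs gives $\sum_i c_if(n+i)\to0$, for constants $c_i$ that are not all zero. This sum takes finitely many values, so it vanishes for large $n$.

Thus, from some point on, each term of $f$ is a fixed function of a fixed number of preceding terms. By the pigeonhole principle, $f$ is eventually periodic. Summing twice along residue classes modulo $p$ shows that $L(n)$ is eventually a quasipolynomial. Proposition 3 gives $\beta,\alpha\beta\in\mathbb Z$, so $T$ is pseudo-rational by Theorem 1. $\blacksquare$
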